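# Partitioning Elections into Single-Crossing Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of splitting the voters of an election into $k$ single-crossing groups. A polynomial-time algorithm was known for $k=2$, and the complexity was open for every $k\ge 3$. We give a polynomial-time algorithm for every fixed $k$, based on branching over pairs of candidates. This contrasts with the single-peaked and group-separable domains, where three groups already give NP-hardness. When $k$ is part of the input, our problem is NP-complete and W[1]-hard with respect to $k$. We also settle the problem of splitting the candidates into $k$ single-peaked sets: it is NP-complete, but polynomial-time solvable for every fixed $k$.

## 1 Introduction

An election is single-crossing if its voters can be lined up so that, along the line, the opinion on each pair of candidates changes at most once (Mirrlees 1971; Roberts 1977). An electorate made of several communities may have no such line even if each community has its own. We ask how hard it is to recover these communities, that is, to partition the voters into $k$ single-crossing groups.

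Partitions are among the standard measures of how close an election is to being structured; see the survey of Elkind, Lackner, and Peters (2022). Most known results follow one pattern. Splitting the voters into single-peaked groups is easy for two groups (Yang 2020) and NP-complete for three (Erdélyi, Lackner, and Pfandler 2017). The same holds for group-separable groups (Kraiczy and Elkind 2022). Splitting the candidates into three single-crossing sets is NP-complete as well (Jaeckle, Peters, and Elkind 2018).

Two cases remained open. Jaeckle, Peters, and Elkind (2018) showed how to split the voters into two single-crossing groups, and left open the case of three or more. Erdélyi, Lackner, and Pfandler (2017) left open the complexity of splitting the candidates into single-peaked sets. We show that both problems break the pattern.

Faliszewski et al. (2026) study a different measure, the number of swaps needed to reach a domain. Their algorithm branches on individual pairs of candidates and records its decisions as *committed inversions*. It does not apply to our problem directly, because we have no swap budget to bound the depth of the search, and our target class has no finite list of forbidden subelections (Remark A.4). Our algorithm also branches on pairs, but a commitment selects voters instead of editing them. The search tree then has at most one leaf per voter. Moreover, each state selects a contiguous part of *every* single-crossing group, so two voters per group suffice to summarize it.

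| Domain | Partition of voters | Partition of candidates |
|---|---|---|
| Single-peaked | NP-c for $k=3$ [ELP] | **P for fixed $k$** [T4.3], **NP-c** [T3.2] |
| Single-crossing | **P for fixed $k$** [T4.1], **NP-c and W[1]-hard** [T3.1] | NP-c for $k=3$ [JPE] |

*Table 1: The complexity of partitioning into $k$ structured parts, with our results in bold. ELP stands for Erdélyi, Lackner, and Pfandler (2017), and JPE for Jaeckle, Peters, and Elkind (2018).*

**Contributions.** For elections with $m$ candidates and $n$ voters, we prove the following (see Table 1):

1. The largest number of voters that $k$ single-crossing groups can cover is computable in $O(n^{4k}+n^2m^2)$ time. This extends both the two-group algorithm of Jaeckle, Peters, and Elkind (2018) and the voter-deletion algorithm of Bredereck, Chen, and Woeginger (2016), which is the case $k=1$. We can also allow a budget of swaps.
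2. Unless FPT = W[1], the degree of the polynomial must grow with $k$.
3. Partitioning the candidates into $k$ single-peaked sets is NP-complete, and solvable in $m^{4k}(mn)^{O(1)}$ time.

Proofs of the results marked with ★ are in the appendix.

## 2 Preliminaries

We write $[t]$ for $\{1,\dots,t\}$.

**Candidates, Votes, and Elections.** An election $E=(C,V)$ has a set $C$ of $m$ candidates and a set $V$ of $n$ voters. Each voter has a *vote*, which is a linear order over $C$, and we use the same symbol for both. For votes $u$ and $v$, let $\mathrm{Inv}(u,v)$ be the set of candidate pairs that they order differently. Their *swap distance* is $\mathrm{dist}(u,v)=|\mathrm{Inv}(u,v)|$. It equals the least number of swaps of adjacent candidates that turn $u$ into $v$.

**Preference Domains.** We consider two domains.

**Definition 2.1.** A sequence of votes is *single-crossing* if the order of each pair of candidates changes at most once along it. A set of voters is single-crossing if it can be arranged into such a sequence.

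Subsequences and reversals of single-crossing sequences are single-crossing. A sequence $(u_1,\dots,u_r)$ is single-crossing if and only if
$$\sum_{i<r}\mathrm{dist}(u_i,u_{i+1})=\mathrm{dist}(u_1,u_r). \tag{1}$$
Indeed, the left side counts all changes, and the right side counts the pairs that change an odd number of times.

**Lemma 2.2.** *Let $Q$ be a contiguous, single-crossing part of a sequence $P$ of votes. Obtain $P'$ from $P$ by deleting all votes of $Q$ except its first and its last. Then $P$ is single-crossing if and only if $P'$ is.*

*Proof.* Along $Q$, a pair changes once if the ends of $Q$ disagree on it, and does not change otherwise. So each pair changes equally often in $P$ and in $P'$. ∎

**Definition 2.3** (Black 1948). An election is *single-peaked* if there is a linear order $\lhd$ over $C$, called the *axis*, such that for each $t$, the top $t$ candidates of each vote form an interval of $\lhd$.

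A triple $a\lhd b\lhd c$ is a *valley* if some voter ranks $b$ below both $a$ and $c$. It is well known that an axis witnesses single-peakedness exactly if it has no valley, and that it suffices to check triples that are consecutive on the axis.

**Partitioning an Election.** Our main problem is the following one. Parts of a partition may be empty, and we assume $k\le n$.

> **Single-Crossing Voter Partition**
> **Given:** An election $E=(C,V)$ and a positive integer $k$.
> **Question:** Can $V$ be partitioned into $k$ single-crossing sets?

In **Single-Peaked Candidate Partition**, we ask if $C$ can be partitioned into $k\le m$ sets so that the restriction of $E$ to each of them is single-peaked. Both problems are in NP, as a certificate can list the parts together with their orders.

## 3 Hardness of Finding Partitions

We first show that both problems are intractable when $k$ is part of the input.

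**Partitioning the Voters.** By (1), our main problem asks to cover a set of points in a metric space with $k$ shortest paths. A close relative is the problem of partitioning a permutation into $k$ monotone subsequences. That problem is NP-hard (Wagner 1984), but FPT with respect to $k$ (Heggernes et al. 2013). Ours is harder.

**Theorem 3.1 (★).** *Single-Crossing Voter Partition is NP-complete, and it is W[1]-hard when parameterized by $k$.*

The reduction uses gadgets that two groups can cover except for two voters. The choice of these two voters encodes the value of a variable. The leftover voters must then form single-crossing triples, and the triples check constraints on the values. All the votes arise from one ranking by swaps within fixed, disjoint pairs of adjacent candidates. So the theorem holds even for the $m/2$-stratification elections of Faliszewski et al. (2026).

**Partitioning the Candidates.** Here two opposite votes fix the axis, and further votes make all unwanted triples into valleys.

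**Theorem 3.2 (★).** *Single-Peaked Candidate Partition is NP-complete.*

## 4 Algorithmic Results

In view of Theorem 3.1, we look for algorithms that run in polynomial time for each fixed $k$. Dumas et al. (2024) gave such an algorithm for covering *all* vertices of a graph with $k$ shortest paths, by showing that these graphs have bounded pathwidth. Our voters are only a few points of the exponentially large graph of all rankings, and we use a different decomposition.

### 4.1 Parameter: Number of Voter Groups

The following is our main result.

**Theorem 4.1.** *The largest number of voters that can be covered by $k$ disjoint single-crossing sets is computable in $O(n^{4k}+n^2m^2)$ time. In particular, Single-Crossing Voter Partition is in P for every fixed $k$.*

*Proof.* A copy of a vote can always be placed next to it in a single-crossing sequence. We therefore keep one copy of each vote $v$ and let $w(v)$ be its multiplicity. We may assume that at least two votes remain. We compute all their pairwise distances in $O(n^2m^2)$ time.

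*The search tree.* Fix a reference vote $v_0$. A *state* $s=(R,F)$ consists of a set $R$ of committed inversions and a set $F$ of pairs committed not to be inverted. The voters *admissible* for $s$ are
$$V_s=\{v\in V : R\subseteq \mathrm{Inv}(v_0,v)\text{ and }F\cap \mathrm{Inv}(v_0,v)=\emptyset\}.$$
The root is $(\emptyset,\emptyset)$. A state with one admissible voter is a leaf. In any other state $s$, we pick a pair $e$ of candidates on which two admissible voters disagree, and create the children
$$s'=(R\cup\{e\},F)\qquad\text{and}\qquad s''=(R,F\cup\{e\}).$$
The sets $V_{s'}$ and $V_{s''}$ are nonempty and partition $V_s$. Hence the tree has at most $n$ leaves, and we can build it in $O(nm^2+n^2)$ time.

*The table.* The *signature* of a nonempty sequence is the ordered pair of its first and last voter, and these may coincide. The empty sequence has signature $\bot$. For a state $s$ and a tuple $\tau=(\tau_1,\dots,\tau_k)$ of signatures over $V_s$, let $f(s,\tau)$ be the largest total weight of disjoint single-crossing sequences $P_1,\dots,P_k$ of voters from $V_s$, where $P_j$ has signature $\tau_j$. If there are no such sequences, then $f(s,\tau)=-\infty$. The answer is the largest entry at the root.

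At a leaf with voter $v$, the tuple $(\bot,\dots,\bot)$ has value $0$. A tuple with exactly one entry $(v,v)$ has value $w(v)$. All other tuples have value $-\infty$.

For the other states, we say that a signature is a *join* of two signatures in the following cases:

- If one of the two is $\bot$, then their join is the other one.
- If they are $(x',y')$ and $(x'',y'')$, then $(x',y'')$ is a join provided that $(x',y',x'',y'')$ is single-crossing. Likewise, $(x'',y')$ is a join provided that $(x'',y'',x',y')$ is single-crossing.

We claim that if $s$ has children $s'$ and $s''$, then
$$f(s,\tau)=\max\bigl\{f(s',\tau')+f(s'',\tau'') : \tau_j\text{ is a join of }\tau'_j\text{ and }\tau''_j\text{ for all }j\in[k]\bigr\}, \tag{2}$$
where $\max\emptyset=-\infty$.

*Direction "≤".* Let $P_1,\dots,P_k$ attain $f(s,\tau)$, and let $e$ be the pair on which $s$ branches. Let $P'_j$ and $P''_j$ be the subsequences of $P_j$ that lie in $V_{s'}$ and $V_{s''}$. The order of $e$ changes at most once along $P_j$, so $P_j$ is the concatenation of $P'_j$ and $P''_j$ in one of the two orders. Both parts are single-crossing. If both are nonempty, then their four ends also form a single-crossing sequence. Thus $\tau_j$ is a join of the signatures of $P'_j$ and $P''_j$, and the right side of (2) is at least $f(s,\tau)$.

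*Direction "≥".* Take $\tau'$ and $\tau''$ as in (2), with finite values attained by sequences $P'_j$ and $P''_j$. For each $j$, concatenate $P'_j$ and $P''_j$ in the order given by the join. The result is single-crossing: this is clear if one part is empty, and otherwise it follows by applying Lemma 2.2 to both parts. The $k$ new sequences have signatures $\tau_1,\dots,\tau_k$. They are disjoint, because $V_{s'}$ and $V_{s''}$ are. This proves (2).

*Running time.* Consider a state whose children have $n'$ and $n''$ admissible voters. Their tables have at most $(2n'^2)^k$ and $(2n''^2)^k$ entries. For each pair of entries we try at most $2^k$ tuples of joins, and by (1) we check each in $O(k)$ time. So the state takes $O(k\,8^k(n'n'')^{2k})$ time.

We have $n'n''\le n^2/4$. Further, each two voters are separated at exactly one state, so the products $n'n''$ sum to at most $\binom n2$ over the tree. The total time for the tables is therefore
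$$O\bigl(k\,8^k\,(n^2/4)^{2k-1}\,n^2\bigr)=O\bigl(k\,2^{-k}n^{4k}\bigr)=O(n^{4k}).$$
The groups themselves can be recovered by following the maximizers in (2). ∎

### 4.2 Parameters: Number of Groups and Number of Swaps

Our algorithm can be combined with the search of Faliszewski et al. (2026) for repairing votes. The degree of the polynomial in $m$ then depends on neither parameter.

**Theorem 4.2 (★).** *One can decide in $n^{O(k+d)}m^{O(1)}$ time if at most $d$ swaps of adjacent candidates, in total, turn a given election into one whose voters can be partitioned into $k$ single-crossing sets.*

### 4.3 Parameter: Number of Candidate Groups

For candidates, a single vote provides the decomposition. Reading it from the top, we see each axis grow at its two ends. Erdélyi, Lackner, and Pfandler (2017) used dynamic programming over the ends of one partial axis to solve candidate deletion. We maintain $k$ axes at once.

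**Theorem 4.3 (★).** *Single-Peaked Candidate Partition can be solved in $m^{4k}(mn)^{O(1)}$ time.*

## 5 Conclusions

We have shown that a fixed number of single-crossing groups can be found in polynomial time, and that the exponent must depend on this number unless FPT = W[1]. This answers the question of Jaeckle, Peters, and Elkind (2018). We have also resolved the candidate-partition problem of Erdélyi, Lackner, and Pfandler (2017). We do not know if the latter problem is FPT with respect to $k$, or if either problem has a constant-factor approximation algorithm.

## A Additional Material for Section 3

### A.1 Proof of Theorem 3.1

We describe the election by a family of sets of voters, called *features*. Each feature $S$ has two candidates, $c_S$ and $c'_S$, which are adjacent in every vote. All voters rank these pairs in the same order, and a voter prefers $c'_S$ to $c_S$ exactly if the voter belongs to $S$.

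A sequence of voters is then single-crossing if and only if each feature occupies a (possibly empty) prefix or suffix of it. Equivalently, no feature has membership pattern $010$ or $101$ on three voters taken in the order of the sequence.

*The Input.* We reduce from Multicolored Clique. We are given a graph whose vertices are colored with $\kappa\ge4$ colors, and we ask for a clique with one vertex of each color. This problem is NP-complete, and W[1]-hard with respect to $\kappa$ (Fellows et al. 2009). We first rewrite it as a system of constraints.

A *node* is a color or a set of three colors. The *values* of a color are the vertices of that color. The values of a set $I$ of three colors are the triangles with one vertex of each color in $I$. We identify all values with distinct integers from $\{3,\dots,N-2\}$, where $N\ge6$ is polynomial in the size of the graph. An *incidence* is a pair $(i,I)$ with $i\in I$. Each node belongs to at least three incidences.

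We create one variable for each incidence. For a node $u$ whose incidences have variables $z_1,\dots,z_r$, we create new variables $x_1,\dots,x_r$ and constraints $(x_j,x_{j+1},z_j)$ for $j\in[r]$, where $x_{r+1}=x_1$. All variables range over $[N]$.

A constraint $c=(x,y,z)$ of node $u$ is *satisfied* if $x=y$, this number is a value of $u$, and $z=\pi_c(x)$. If $u$ is a color, then $\pi_c$ is the identity. If $u=I$ and $z$ belongs to the incidence $(i,I)$, then $\pi_c$ maps each triangle to its vertex of color $i$.

A satisfying assignment chooses one vertex per color so that every three of them form a triangle. So the system is satisfiable if and only if the clique exists.

Each variable occurs in exactly two constraints. Let $\Gamma$ be the graph whose vertices are the constraints and whose edges are the variables. It is simple, cubic, and connected. It also contains a triangle, formed by the constraints of any node $I$. If there are $\alpha$ variables and $\beta$ constraints, then $2\alpha=3\beta$ and $\beta=6\binom\kappa3$.

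*Tests.* A *test* is a triple $(g_1,g_2,g_3)$ of functions $[N]\to\{0,1\}$, each nondecreasing or nonincreasing. Numbers $x,y,z$ *pass* it if the word $g_1(x)g_2(y)g_3(z)$ is neither $010$ nor $101$. We write $\mathbf 1_{\ge t}$ for the indicator of being at least $t$, and similarly for other comparisons. For each $t\in[N]$, a constraint $c$ of node $u$ gets the following tests:

- $(\mathbf 1_{\ge t},\mathbf 1_{\ge t},0)$ and $(\mathbf 1_{<t},\mathbf 1_{<t},0)$;
- $(\mathbf 1_{<t},\mathbf 1_{\le t},0)$, if $t$ is not a value of $u$;
- $(\mathbf 1_{<t},\mathbf 1_{\le t},\mathbf 1_{\ge\pi_c(t)})$ and $(\mathbf 1_{<t},\mathbf 1_{\le t},\mathbf 1_{\le\pi_c(t)})$, if $t$ is a value of $u$.

The tests of the first kind are all passed exactly if $x=y$. Suppose that $x=y$, and consider a test of one of the other kinds. If $x\ne t$, then its first two bits are equal, so it is passed. If $x=t$, then they are $01$, so it is passed exactly if the third bit is $1$. Hence $c$ is satisfied if and only if all its tests are passed.

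*The Construction.* For each variable and each of its two constraints, we create a *row* of $N$ voters, indexed by $[N]$. The two rows of a variable form its *gadget*. For a constraint $c=(x,y,z)$, let $X_c$, $Y_c$, and $Z_c$ be the rows that $x$, $y$, and $z$ have for $c$. There are four kinds of features.

- **(F1)** For each constraint $c$, we take $X_c$, $Z_c$, $X_c\cup Y_c$, and $Y_c\cup Z_c$.
- **(F2)** For each row, we take the set of its voters with indices $1$, $2$, $N-1$, and $N$.
- **(F3)** Let $x$ be a variable with rows $a_1,\dots,a_N$ and $b_1,\dots,b_N$. Let $Z(x)$ be the union of the rows $Z_c$ over the constraints $c$ whose second variable is $x$. For all $s,t\in\{0,\dots,N+2\}$ with $|s-t|\le2$, we take
$$\{a_i:i\ge s\}\cup\{b_j:j\ge t\}\cup Z(x)\quad\text{and}\quad\{a_i:i<s\}\cup\{b_j:j<t\}\cup Z(x).$$
- **(F4)** For each constraint $c=(x,y,z)$ and each of its tests $(g_1,g_2,g_3)$, we take one feature. It contains those voters from the gadgets of $x$, $y$, and $z$ whose index is mapped to $1$ by $g_1$, $g_2$, and $g_3$, respectively. It also contains $Z_{c'}$ for each constraint $c'\ne c$ whose second variable is $x$, $y$, or $z$.

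As $\Gamma$ is simple, two constraints share at most one variable. So the rows $Z_{c'}$ in (F4) lie outside the gadgets of $x$, $y$, and $z$.

We set $k=2\alpha+\beta=24\binom\kappa3$, so that $3k=8\alpha$. The construction takes polynomial time. We show that the constraints are satisfiable if and only if the voters can be partitioned into $k$ single-crossing sets.

*Direction "⇒".* Take a satisfying assignment. For a variable with value $p\in\{3,\dots,N-2\}$ and rows $a$ and $b$, form the sequences
$$(a_1,\dots,a_{p-1},b_{p+1},\dots,b_N)\quad\text{and}\quad(b_1,\dots,b_{p-1},a_{p+1},\dots,a_N). \tag{3}$$
One voter remains in each row. For each constraint $c$, form a triple from the remaining voters of $X_c$, $Y_c$, and $Z_c$, in this order. This gives $k$ sequences.

Consider a sequence from (3). It changes rows once, so a feature that is constant on each of the two rows occupies a prefix or a suffix. We check the other features:

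- An (F2) feature of this gadget occupies the first two or the last two positions.
- An (F3) feature of this gadget occupies a prefix or a suffix, because the indices increase, they jump by $2$ when the row changes, and $|s-t|\le2$.
- An (F4) feature of a constraint containing this variable is a monotone function of the index.

Now consider the triple of a constraint $c$. Features (F1) give the patterns $100$, $001$, $110$, $011$, or $000$, and features (F2) give $000$. The (F4) features of $c$ give allowed patterns because the tests of $c$ are passed.

Every remaining feature is defined from one variable or from the three variables of another constraint, and at most one of these variables occurs in $c$. If none does, the pattern is $000$. If the first, second, or third variable of $c$ does, the pattern is ${*}00$, $0{*}1$, or $00{*}$, respectively. All these patterns are allowed.

*Direction "⇐".* We first determine which sequences can be single-crossing.

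**Claim A.1.** *Suppose that $(p,q,r)$ is single-crossing and the row of $q$ contains neither $p$ nor $r$. Then for some constraint $c$ we have $q\in Y_c$, one of $p,r$ is in $X_c$, and the other is in $Z_c$.*

*Proof.* If the row of $q$ were some $X_c$ or $Z_c$, then this feature would have pattern $010$. So $q\in Y_c$ for some $c$. The feature $X_c\cup Y_c$ must contain $p$ or $r$, and hence so must $X_c$. The same argument applies to $Z_c$. ∎

In particular, in a single-crossing sequence the voters from each row are consecutive.

**Claim A.2.** *A single-crossing sequence of at least three voters that is not contained in one gadget has exactly three voters. They come from $X_c$, $Y_c$, and $Z_c$ for some $c$, in this order or the reverse one.*

*Proof.* Suppose that the sequence contains two voters $p,q$ from one row, and let $r$ be one of its voters outside their gadget. Up to reversal and renaming, their order is $(p,q,r)$. Choose $s=t$ in (F3) so as to separate $p$ from $q$. The two resulting features are complementary on $p$ and $q$, and agree on $r$. So one of them has pattern $010$ or $101$, a contradiction.

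Thus all voters come from different rows, and Claim A.1 applies to every three of them. If there were at least four voters, then the second one would be in some $Y_c$, by the first three voters. It would also be in some $X_{c'}$ or $Z_{c'}$, by the second, third, and fourth. This is impossible. ∎

**Claim A.3.** *A single-crossing sequence within a gadget has at most $N-1$ voters. If it has exactly $N-1$, then for some $1<p<N$ it consists of the voters of one row with indices below $p$ and the voters of the other row with indices above $p$.*

*Proof.* We may assume that there are at least three voters. By (F3) with $s=t$, the indices of the voters from one row are monotone along the sequence. If only one row is used, then by (F2) the sequence avoids one of the index sets $\{1,2\}$, $\{3,\dots,N-2\}$, and $\{N-1,N\}$. It then has at most $N-2$ voters.

Otherwise, up to reversal and renaming the rows, the sequence starts with at least two voters of row $a$ and continues with voters of row $b$. Let $a_h,a_i$ be its last two voters from row $a$, in this order.

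- If $h<i$, then all indices used in row $a$ are at most $i$. By (F3) with $(s,t)=(i,i+2)$, all indices used in row $b$ are at least $i+2$.
- If $h>i$, then all indices used in row $a$ are at least $i$. By (F3) with $(s,t)=(i+1,i-1)$, all indices used in row $b$ are at most $i-2$.

In both cases some index $p$ lies strictly between the indices used in the two rows. The claim follows. ∎

Take a partition into $k$ single-crossing groups. Call a group *inner* if it is nonempty and contained in a gadget. By Claim A.2, every other group has at most three voters.

Suppose that the gadget of $x$ contains $i_x$ inner groups and $e_x$ voters from other groups. Claim A.3 gives $e_x\ge 2N-i_x(N-1)$. As $N\ge6$, we obtain $3i_x+e_x\ge8$, with equality only for $i_x=e_x=2$. On the other hand,
$$\sum_x(3i_x+e_x)\le3k=8\alpha.$$
So equality holds throughout. Each gadget has two inner groups of $N-1$ voters each, and every other group is a triple as in Claim A.2.

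Let $\lambda_c$ be the number of triples on the rows of constraint $c$. If a variable $x$ occurs in $c$ and $c'$, then $\lambda_c+\lambda_{c'}=e_x=2$. Since $\Gamma$ is connected and contains a triangle, we get $\lambda_c=1$ for all $c$. Thus each row has exactly one voter outside the inner groups.

By Claim A.3, both inner groups of a gadget contain a voter with index $1$. They are therefore of the form
$$\{a_i:i<p\}\cup\{b_j:j>p\}\quad\text{and}\quad\{b_j:j<p'\}\cup\{a_i:i>p'\}.$$
Together they contain $N-1$ voters of row $a$, so $p=p'$, and the two remaining voters are $a_p$ and $b_p$. Assign $p$ to the variable. The triple of each constraint is single-crossing, so by (F4) the assigned numbers pass all its tests. Hence all constraints are satisfied. ∎

**Remark A.4.** By Claim A.3, a single gadget cannot be split into two single-crossing sets. By (3), it can be split after deleting $a_p$ and $b_p$, for any $p\in\{3,\dots,N-2\}$. So each of its subelections that cannot be split has at least $N-4$ voters. As $N$ can be arbitrarily large, unions of two single-crossing groups have no finite characterization by forbidden subelections.

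### A.2 Proof of Theorem 3.2

We reduce from 3-Dimensional Matching, which is NP-complete (Karp 1972). We are given disjoint sets $X,Y,Z$ of size $k$ and a set $T\subseteq X\times Y\times Z$. We ask if $k$ triples from $T$ cover $X\cup Y\cup Z$.

*The Construction.* The candidate set is $X\cup Y\cup Z$. Let $\lhd$ be an order that lists $X$, then $Y$, and then $Z$. The election contains the vote $\lhd$ and its reverse. For each two candidates $p\lhd q$, it also contains a vote $v_{pq}$ that ranks, from the top:

1. all $y$ such that $(p,y,q)\in T$;
2. the candidates $p$ and $q$;
3. the remaining members of $Y$;
4. all other candidates.

*Correctness.* In each triple $p\lhd r\lhd q$, one of the first two votes ranks $p$ last and the other ranks $q$ last. So any axis that witnesses single-peakedness of a set containing this triple puts $r$ between $p$ and $q$. It follows that a set of candidates is single-peaked if and only if it contains no valley with respect to $\lhd$.

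A triple $p\lhd r\lhd q$ outside $T$ is a valley, as witnessed by $v_{pq}$. Now let $(x,y,z)\in T$. The first two votes do not make it a valley. In a vote $v_{pq}$, the only candidates outside $Y$ that can be above $y$ are $p$ and $q$. So a valley would require $(p,q)=(x,z)$, but then $y$ is above both. Hence the triples that are not valleys are exactly those in $T$.

Any four candidates include two from the same set $X$, $Y$, or $Z$, and so they contain a valley. A partition of the $3k$ candidates into $k$ single-peaked sets is therefore the same as a cover by $k$ triples from $T$. ∎

## B Additional Material for Section 4

### B.1 Proof of Theorem 4.2

We may assume $n\ge2$. Consider a solution, with its groups arranged as single-crossing sequences, and let $M$ be the set of voters whose votes it changes. Then $|M|\le d$.

The *skeleton* of a group is the subsequence that keeps its first voter, its last voter, its members of $M$, and the immediate neighbors of these members. The skeletons have at most $2k+3d$ voters in total. We try all $n^{O(k+d)}$ choices of $M$ and of the skeletons.

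A *repair* changes only votes in $M$, uses at most $d$ swaps, and makes each skeleton single-crossing in its given order. We find one with the search of Faliszewski et al. (2026), which we restate for our setting.

For each $v\in M$, keep a set $R_v$ of committed inversions, initially empty. View each vote as a tournament, and for $v\in M$ reverse the pairs in $R_v$. An *obstruction* is one of the following:

- a directed triangle in one of the tournaments;
- three voters of a skeleton and a pair of candidates that the middle voter orients differently from the other two.

If there is no obstruction, then the tournaments are linear orders and form a repair. Otherwise, pick an obstruction. It involves three entries of the form (voter, pair). For each such entry $(v,e)$ with $v\in M$ and $e\notin R_v$, branch by adding $e$ to $R_v$. Discard states with more than $d$ commitments.

Suppose that some repair inverts all committed pairs. It has no obstruction, so it differs from the current tournaments on one of the three entries. This entry is uncommitted and belongs to a voter in $M$, so the repair also inverts all pairs committed in one of the branches. Hence the search finds a repair whenever one exists, and it takes $3^d(mn)^{O(1)}$ time.

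When we find a repair, we run the algorithm of Theorem 4.1 on the whole repaired election, and accept if it covers all voters. We thus accept only yes-instances.

Conversely, suppose that $M$ and the skeletons come from a solution, so that the search finds some repair. The voters omitted from a skeleton form stretches, each flanked by two consecutive skeleton voters outside $M$. Each stretch together with its two flanking voters is unchanged and single-crossing. By Lemma 2.2, reinserting the stretches into the repaired skeleton keeps it single-crossing. So we accept. The total time is $n^{O(k+d)}m^{O(1)}$. ∎

### B.2 Proof of Theorem 4.3

We may assume $m\ge2$. Let the first voter rank the candidates as $c_1,\dots,c_m$. Start with $k$ empty sequences. For $i=1,\dots,m$, attach $c_i$ to the left or the right end of one of them, provided that this creates no valley of three consecutive candidates.

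If the process can be completed, then each sequence is a single-peaked axis for its candidates. Conversely, take a partition into single-peaked sets, together with their axes. The first vote is single-peaked on each of these axes, so the members of $\{c_1,\dots,c_i\}$ form an interval of each axis. Hence the process can produce these axes.

Represent a sequence of length at most four by itself, and a longer one by its first two and last two candidates. This representation determines whether an attachment is allowed, and it determines the representation of the result. There are at most $m^4$ representations. For each $i$ in turn, we compute all reachable $k$-tuples of representations, and we accept if some tuple is reachable for $i=m$. This takes $m^{4k}(mn)^{O(1)}$ time. ∎
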